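\documentclass[aps,prb,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Sx}{\Sigma_{\rm ext}}
\newcommand{\Sl}{\Sigma_{\rm loc}}
\newcommand{\fx}{f_{\rm ext}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Exact solution of the non-Hermitian mosaic Maryland model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the non-Hermitian mosaic Maryland model, recently described as
non-integrable, for every modulation period $\kappa$, potential strength $V$
and imaginary phase $\epsilon>0$. We obtain the spectrum, the eigenfunctions,
the sharp arithmetic threshold for localized states, and the characteristic
polynomial of every periodic approximant. The mobility edges are not the
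$\epsilon$-independent rings proposed earlier. They are at most $2\kappa^2$
points, which move with $\epsilon$. For Diophantine frequencies we prove that
every eigenvector of the approximants away from these points has fractal
dimension $0$ or $1$. For $\kappa\ge2$ the fraction of extended states is
bounded below uniformly in $V$ and $\kappa$. At strong coupling the $\kappa-1$
robust bands carry one mobility edge each if $\epsilon<\ln(1+\sqrt2)$, and none
above this value. For $\kappa=2$ the critical coupling has a closed form. For
large $\kappa$ it need not be unique: the system can leave and reenter the
fully extended phase at least $c\kappa/\ln^2\kappa$ times as $V$ increases.
\end{abstract}
\maketitle

\section{INTRODUCTION}

In non-Hermitian (NH) lattices \cite{Ashida}, localization is tied to the shape
and topology of a complex spectrum \cite{Longhi19}. A mobility edge (ME) must
then be located in the complex plane, and recent work on quasiperiodic chains
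has found mobility rings \cite{LiLi}, arcs \cite{Zhong}, and contours selected
by two competing growth rates \cite{Shao}. Such results usually come from the
Lyapunov exponent, computed with Avila's global theory \cite{Avila}. The
spectrum and the eigenstates are then left to numerics. They are known exactly
only in special families, such as Sarnak's model and its relatives
\cite{Sarnak,WYZ}.

The Maryland model \cite{GFP,FP,Simon} is another such family, because its
tangent potential leads to a first-order equation in momentum space. Its
spectral type is known for all frequencies and phases \cite{JL}. Longhi
\cite{Longhi} added an imaginary phase and found loops of localized states and
a segment of extended states. He assumed a typical frequency and asked what
happens at Liouville frequencies.

Mosaic lattices carry the potential only on every $\kappa$th site
\cite{Mosaic}. Eliminating the other sites gives a uniform chain with
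energy-dependent parameters \cite{Jiang}. He and Xia \cite{HeXia} treated the
Hermitian mosaic Maryland model, and Wang, Lu, Liu, Yang and Tong \cite{Source}
introduced the NH version. The latter authors computed the Lyapunov exponent on
the spectrum, proposed an ME formula from the limit of large imaginary phase,
and identified $\kappa-1$ robust extended bands. They found the spectrum and
the critical coupling numerically, and concluded that exact solvability is lost
for $\kappa\ge2$.

In this work we show that the model is exactly solvable for every $\kappa$, and
we replace the ME formula of Ref.~\cite{Source} by one that holds at all
parameters. The starting point combines the elimination of Ref.~\cite{Jiang}
with the momentum-space method of Refs.~\cite{GFP,Longhi}. We go on to prove
localization and delocalization for the individual eigenvectors of finite
rings, and to find the arithmetic threshold for eigenvalues. To our knowledge
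both results are new even for $\kappa=1$. The solution also reveals a
strong-coupling threshold that does not depend on $\kappa\ge2$, and an
unbounded number of reentrant transitions.

Section~\ref{sec:model} defines the model and states the general results.
Section~\ref{sec:two} works out $\kappa=2$. Sections~\ref{sec:level} and
\ref{sec:wind} treat the level statistics and the winding number, and
Sec.~\ref{sec:end} concludes. The appendices contain the proofs for
Sec.~\ref{sec:model}.

\section{Model and Exact Solution}\label{sec:model}

We study the operator on $\ell^2(\mathbb Z)$ given by
\begin{equation}
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+V_n\psi_n,\qquad
V_n=\begin{cases}V\tan(\pi\alpha n+\theta+i\epsilon),&n\in\kappa\mathbb Z,\\
0,&\text{otherwise},\end{cases}
\end{equation}
with $\kappa\ge1$, $V>0$, $\epsilon>0$, real $\theta$ and irrational $\alpha$.
Set $\omega=\kappa\alpha$, $Q=e^{2\pi i\omega}$, $w=e^{2i\theta-2\epsilon}$ and
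$w_m=wQ^m$. The nonzero values of the potential are
\begin{equation}
v_m=V_{\kappa m}=iV\frac{1-w_m}{1+w_m},\qquad
\im v_m>0,\qquad |v_m|\le V\coth\epsilon .
\end{equation}
The arithmetic of the frequency enters through
$\beta=\limsup_{l\to\infty}\,(-l^{-1}\ln|1-Q^l|)$, which vanishes for every
Diophantine $\alpha$.

Define polynomials by $a_0=0$, $a_1=1$ and $a_{j+1}=Ea_j-a_{j-1}$. Put
$a=a_\kappa$ and $t=Ea_\kappa-2a_{\kappa-1}$. For $E=2\cos q$ we have
$a=\sin\kappa q/\sin q$ and $t=2\cos\kappa q$. The zeros of $a$ are
$E_j=2\cos q_j$, where $q_j=\pi j/\kappa$ and $1\le j<\kappa$. The solution is
expressed through the two periodic crystals with $v_m\equiv\pm iV$. Their
discriminants, Floquet multipliers and growth rates are
\begin{equation}
P_\pm=t\mp iVa=z_\pm+z_\pm^{-1},\qquad |z_\pm|\ge1,\qquad
\gamma_\pm=\ln|z_\pm| .
\end{equation}
The rates are continuous in $E$ and satisfy
\begin{equation}\label{gam}
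4\cosh\gamma_\pm=|P_\pm-2|+|P_\pm+2|,\qquad
\gamma_\pm=\int_0^\pi\ln|P_\pm-2\cos k|\,\frac{dk}{\pi}.
\end{equation}
We write $F=\gamma_--\gamma_+$, and
$\Sigma_+=\{\gamma_+=0\}=\{P_+\in[-2,2]\}$ for the bands of the first crystal.
Finally, let
\begin{equation}
\Sx=\{\gamma_+=0,\ \gamma_-<2\epsilon\},\qquad
\mathcal M=\{\gamma_+=0,\ \gamma_-=2\epsilon\},\qquad
\Sl=\{\gamma_+>0,\ F=2\epsilon\}.
\end{equation}

\subsection{Spectrum and mobility edges}

\begin{theorem}\label{T1}
For every $E\in\mathbb C$, the Lyapunov exponent per site is
\begin{equation}\label{LE}
\Gamma(E)=\kappa^{-1}\max\{\gamma_+(E),\ \gamma_-(E)-2\epsilon\}.
\end{equation}
The spectrum is $\sigma(H)=\Sx\cup\mathcal M\cup\Sl$. The set $\mathcal M$
consists of the solutions of
\begin{equation}\label{ME}
P_+(E)\in[-2,2],\qquad |P_-(E)-2|+|P_-(E)+2|=4\cosh2\epsilon ,
\end{equation}
and has at most $2\kappa^2$ points. The set $\Sl$ is nonempty if and only if
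\begin{equation}\label{ec}
\epsilon<\epsilon_c(V):=\tfrac12\max_{E\in\Sigma_+}\gamma_-(E).
\end{equation}
\end{theorem}

The labels ``ext'' and ``loc'' are justified by Theorems~\ref{T2} and \ref{T3}.
The closures of $\Sx$ and $\Sl$ can meet only in $\mathcal M$. They do meet
wherever $\gamma_--2\epsilon$ changes sign along a smooth arc of $\Sigma_+$,
since $F-2\epsilon$ then also changes sign beside the arc. We therefore call
the points of $\mathcal M$ the MEs. For $\kappa=1$ the three sets are those
found in Ref.~\cite{Longhi}.

On the spectrum, Eq.~(\ref{LE}) gives $\Gamma=\gamma_+/\kappa$, in agreement
with Ref.~\cite{Source}. The second branch is absent there, and it is this
branch that determines where the spectrum lies. The ME proposed in
Ref.~\cite{Source} is the ring $|P_+|=2$. However, $\gamma_+=0$ is equivalent
to $P_+\in[-2,2]$. The ring meets this set only at the band ends, so all other
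MEs lie strictly inside it.

\subsection{Eigenstates}

Put $u_m=\psi_{\kappa m}$. If $a\ne0$, the equations on the free sites give
\begin{equation}\label{fill}
\psi_{\kappa m+j}=(a_{\kappa-j}u_m+a_ju_{m+1})/a,\qquad 0\le j\le\kappa .
\end{equation}
The remaining equations become $u_{m+1}+u_{m-1}=(t-av_m)u_m$. Multiplication by
$1+w_m$ turns this into
\begin{equation}\label{AB}
(A+WB)u=0,\qquad A=P_+-\Delta,\qquad B=P_--\Delta ,
\end{equation}
where $(\Delta u)_m=u_{m+1}+u_{m-1}$ and $(Wu)_m=w_mu_m$. For
$\hat u(k)=\sum_mu_me^{-ikm}$, Eq.~(\ref{AB}) is of first order:
\begin{equation}\label{first}
A(k+2\pi\omega)\,\hat u(k+2\pi\omega)=-wB(k)\,\hat u(k).
\end{equation}
Here
\begin{equation}\label{fac}
A(k)=P_+-2\cos k=z_+(1-z_+^{-1}e^{ik})(1-z_+^{-1}e^{-ik}),
\end{equation}
and $B(k)$ has the same form with $P_-$ and $z_-$.

\begin{theorem}\label{T2}
(a) An energy $E\in\Sl$ with $\gamma_+(E)>\beta$ is an eigenvalue of $H$ if and
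only if
\begin{equation}\label{quant}
z_+(E)+w_mz_-(E)=0\quad\text{for some }m\in\mathbb Z .
\end{equation}
These eigenvalues are dense in $\Sl\cap\{\gamma_+>\beta\}$. The eigenfunction
is, up to a factor,
\begin{equation}\label{eigf}
\hat u(k)=\frac{e^{-imk+\phi(k)}}{A(k)},\qquad
\phi(k)=\sum_{l\ne0}\frac{z_+^{-|l|}-z_-^{-|l|}}{|l|\,(Q^l-1)}\,e^{ilk}.
\end{equation}
Its exponential decay rate per cell lies between $\gamma_+-\beta$ and
$\gamma_+$.

(b) If $\gamma_+(E)<\beta$ or $\gamma_+(E)=0$, then $E$ is not an eigenvalue.

(c) For almost every real $k$, each root of $P_+(E)=2\cos k$ with
$\gamma_-(E)+\beta<2\epsilon$ carries two independent Bloch waves. They are
given by the absolutely convergent series
\begin{equation}\label{bloch}
u_m=e^{ikm}\sum_{n\ge0}(-w_m)^n\prod_{j=1}^n
\frac{B(k+2\pi(j-1)\omega)}{A(k+2\pi j\omega)}
\end{equation}
and by the same series with $-k$ in place of $k$.
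\end{theorem}

For $\beta=0$ this lists all eigenvalues. For $\beta>0$ it gives a sharp
transition inside $\Sl$ at $\gamma_+=\beta$, which addresses the question of
Ref.~\cite{Longhi}. Unlike the Hermitian threshold \cite{JL}, this one does not
depend on $\theta$.

\subsection{Finite rings}

Let $p/N$ run through the continued-fraction convergents of $\omega$. Let $H_N$
be the Hamiltonian on a ring of $L=\kappa N\ge3$ sites, with $Q$ replaced by
$e^{2\pi ip/N}$. For a normalized state, the inverse participation ratio is
${\rm IPR}=\sum_n|\psi_n|^4$, and the fractal dimension is
$D_2=-\lim\ln{\rm IPR}/\ln L$.

\begin{theorem}\label{T3}
(a) With $d_\pm=z_\pm^N+z_\pm^{-N}-2$,
\begin{equation}\label{det}
\det(E-H_N)=\frac{d_+(E)-(-w)^Nd_-(E)}{1-(-w)^N}.
\end{equation}
As $N\to\infty$ the eigenvalues accumulate only on $\sigma(H)$. Their
distribution converges weakly to $\nu=\nabla^2\Gamma/2\pi$, which has no atoms.
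The fraction of extended states is
\begin{equation}\label{frac}
\fx:=\nu(\Sx)=\frac1{\pi\kappa}\int_0^\pi
\#\{E:\ P_+(E)=2\cos k,\ \gamma_-(E)<2\epsilon\}\,dk .
\end{equation}
(b) Let $\beta=0$ and $\eta>0$. There is a constant $C$, independent of $N$,
such that every normalized eigenvector of $H_N$ obeys
\begin{align}
|\psi_n|&\le Ce^{-(\gamma_+-\eta/2)\,{\rm dist}(n,n_0)/\kappa}
\ \text{ for some }n_0,&&\text{if }\gamma_+(E)\ge\eta,\label{locb}\\
|\psi_n|^2&\le C\,\frac{\ln L}{L},&&\text{if }F(E)\le2\epsilon-\eta .\label{extb}
\end{align}
Given a neighborhood of $\mathcal M$, one can choose $\eta$ so that these two
cases cover all eigenvalues outside it for large $N$.
\end{theorem}

Thus $D_2=0$ on $\Sl$ and $D_2=1$ on $\Sx$, with no exceptional states or
phases.

\subsection{Robust bands and reentrant transitions}

The energies $E_j$ belong to $\Sx$, because $\gamma_\pm(E_j)=0$. They are the
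robust energies of Ref.~\cite{Source}. The next result counts the extended
states that accompany them.

\begin{theorem}\label{T4}
Let $\kappa\ge2$.

(a) There is an absolute constant $c>0$ such that
$\fx\ge c\min\{\epsilon,1\}$ for all $V$, $\epsilon$ and $\kappa$.

(b) Fix $\kappa$ and $\epsilon$, let $V$ be large, and put
$\epsilon_*=\ln(1+\sqrt2)$. If $\epsilon<\epsilon_*$, there are exactly
$\kappa-1$ MEs, and
\begin{equation}\label{strong}
E_j^{\rm ME}=2\cos q_j+\frac{8i\sin^2q_j\,\sinh^2\epsilon}{\kappa V}+O(V^{-2}),
\qquad
\fx=\frac{\kappa-1}{\kappa}\,\frac2\pi\arcsin(\sinh\epsilon)+O(V^{-2}).
\end{equation}
If $\epsilon>\epsilon_*$, there is no ME and $\fx=1-1/\kappa$ exactly.
\end{theorem}

In the last case extended and localized states coexist on disjoint compact
parts of the spectrum.

At fixed $V$, Eq.~(\ref{ec}) gives a single boundary between the mixed phase
$\epsilon<\epsilon_c$ and the fully extended phase $\epsilon>\epsilon_c$. At
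fixed $\epsilon$ the boundary can be crossed many times.

\begin{theorem}\label{T5}
There is $c>0$ with the following property. For every sufficiently large
$\kappa$ there is an open interval of $\epsilon$ in which the system alternates
between the fully extended and mixed phases at least $c\kappa/\ln^2\kappa$
times as $V$ increases.
\end{theorem}

Reentrant localization is known in dimerized chains \cite{Roy,Han}. Here the
hopping is uniform, and the effect comes from interference across the free
segments. For $V=2\sin q_0$, the proof shows that $\epsilon_c$ oscillates with
the phase $\kappa q_0$.

\section{Case Study: Closed Forms for $\kappa=2$}\label{sec:two}

For $\kappa=2$ we have $P_\pm=E(E\mp iV)-2$. The set $\Sigma_+$ is given by
$E(E-iV)=s\in[0,4]$ and has two parts.

The vertical part is $E=iy$ with $0\le y(V-y)\le4$. On it
$2\cosh\gamma_-=2+y(y+V)$, which increases with $y$. The ME is therefore
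\begin{equation}\label{yv}
E=iy_*,\qquad y_*=\tfrac12\Big(\sqrt{V^2+16\sinh^2\epsilon}-V\Big),
\end{equation}
and it is present exactly when $0\le y_*(V-y_*)\le4$.

The horizontal part exists for $V<4$. It is $E=iV/2\pm\sqrt{s-V^2/4}$ with
$V^2/4<s\le4$. On it $P_-=s-2-V^2\pm iV\sqrt{4s-V^2}$, so
\begin{equation}
4\cosh\gamma_-=\sqrt{(s+V^2)^2-V^4}+\sqrt{(s+V^2-4)^2+V^2(16-V^2)} .
\end{equation}
The first term has slope greater than $1$ and the second has slope greater than
$-1$. Hence $\gamma_-$ increases with $s$. Write $c_\epsilon=\cosh2\epsilon$
and $s_\epsilon=\sinh2\epsilon$. For any $\kappa$, the difference
$\gamma_--2\epsilon$ has the sign of
\begin{equation}\label{ell}
\Phi=(\re P_-)^2/c_\epsilon^2+(\im P_-)^2/s_\epsilon^2-4 .
\end{equation}
Here $\Phi$ is a convex quadratic in $s$, and monotonicity selects its larger
root. The lateral MEs are thus
\begin{equation}
E=\frac{iV}2\pm\sqrt{s_*-\frac{V^2}4},\qquad
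s_*=2+V^2+\frac{c_\epsilon\sqrt{4(s_\epsilon^2-V^2)^2+s_\epsilon^2V^4}
-2c_\epsilon^2V^2}{s_\epsilon^2}.
\end{equation}
They are present exactly when $V^2/4<s_*\le4$.

The maximum of $\gamma_-$ is attained at $y=V$ or at the lateral tips $s=4$.
This gives $\cosh2\epsilon_c=\max\{1+V^2,\ V+\sqrt{1+V^2/2}\}$. The set $\Sl$
is therefore nonempty exactly when $V$ exceeds
\begin{equation}\label{V1}
V_1=\min\Big\{\sqrt2\sinh\epsilon,\ \ 2c_\epsilon-\sqrt{2c_\epsilon^2+2}\Big\}.
\end{equation}
At $\epsilon=1.8$ this is $V_1=\sqrt2\sinh1.8\approx4.16$, which explains the
numerical value $4.2$ of Ref.~\cite{Source}. Localized states first appear at a
band end, so the ring $|P_+|=2$ passes through the point of onset. It fails
beyond the onset. For example, at $V=4$ and $\epsilon=1/2$ the only ME is
$E\approx0.255i$, where $|P_+|\approx1.04$.

\section{EXACT LEVEL SPACING STATISTICS}\label{sec:level}

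For an eigenvalue $E$ of $H_N$, let $E^{\rm NN}$ and $E^{\rm NNN}$ be its
nearest and next-nearest neighbors, counted with multiplicity. The complex
spacing ratio \cite{Sa} is $\varrho=(E^{\rm NN}-E)/(E^{\rm NNN}-E)$, with $0/0$
read as $0$. We claim that for every $\kappa$ its distribution converges to
\begin{equation}\label{ratio}
\fx\,\delta_0+(1-\fx)\,\delta_{-1},\qquad\text{so that}\qquad
\langle|\varrho|\rangle\to1-\fx .
\end{equation}
Since $\nu$ has no atoms, it suffices to work near each point of $\sigma(H)$
outside a countable set.

Near a point of $\Sl$, the function $\Lambda=-wz_-/z_+$ is analytic and
nonconstant (Appendix~\ref{A}). We may therefore assume $\Lambda'\ne0$. By
Eq.~(\ref{det}), the eigenvalues solve $\Lambda_N^N=1$, where
\begin{equation}
\Lambda_N=\Lambda\left[\frac{1-z_-^{-N}}{1-z_+^{-N}}\right]^{2/N}\to\Lambda
\end{equation}
locally uniformly. They are the preimages of the $N$th roots of unity under
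converging conformal maps. Hence $\varrho\to-1$.

Near a point of $\Sx$ with $P_+\ne\pm2$ and $P_+'\ne0$, the relation
$P_+=2\cos k$ defines a conformal coordinate $k$. The eigenvalue equation reads
$\sin^2(Nk/2)=O(e^{-cN})$ with an analytic right side and $c>0$. By Rouch\'e's
theorem there are exactly two solutions within $e^{-cN/2}$ of each
$k\in2\pi\mathbb Z/N$, and there are no others. Hence $\varrho\to0$, which
proves Eq.~(\ref{ratio}).

The eigenvalues thus stay on curves for every $\kappa$, and a mean ratio below
one does not indicate a loss of solvability. The many-peaked histogram of
Ref.~\cite{Source} was obtained for $\kappa=2$ and $L=1597$. This length is not
a multiple of $\kappa$, so Eq.~(\ref{ratio}) does not apply to it.

\section{Exact Winding Number}\label{sec:wind}

As $\theta$ increases by $\pi/N$, the number $(-w)^N$ goes once around a circle
of radius $e^{-2\epsilon N}$. At a base energy $E_B$, the determinant
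(\ref{det}) therefore winds once around zero if
$|d_+|<e^{-2\epsilon N}|d_-|$. It does not wind if the inequality is reversed.
For $E_B\notin\sigma(H)$ and all large $N$, we obtain
\begin{equation}
\frac1{2\pi i}\int_0^{\pi/N}\partial_\theta\ln\det(E_B-H_N)\,d\theta=
\begin{cases}1,&F(E_B)>2\epsilon,\\0,&F(E_B)<2\epsilon.\end{cases}
\end{equation}
This equals $-(\kappa/2)\,\partial_\epsilon\Gamma$, in line with the general
relation between winding number and acceleration \cite{WWYZ}. The region of
nonzero winding is exactly the region where the second branch of
Eq.~(\ref{LE}) dominates.

\section{Conclusions}\label{sec:end}

The NH mosaic Maryland model is determined by two periodic crystals, with
potentials $iV$ and $-iV$ on the modulated sites. Comparing their growth rates
gives the spectrum, the MEs and the phase boundary, while their Floquet
multipliers give the eigenvalues and eigenfunctions. The mosaic structure keeps
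a fraction of the states extended at every coupling, and at large period it
makes the phase boundary reentrant.

We have not treated the borderline $\gamma_+=\beta>0$, the part of $\Sx$ with
$\gamma_-+\beta\ge2\epsilon$ beyond the absence of eigenvalues, or the shape of
the states at $\mathcal M$. Our finite-size results concern the periodic
approximants only.

\appendix
\section{Lyapunov Exponent and Spectrum}\label{A}

This appendix proves Theorem~\ref{T1}. Below, $c$ and $C$ denote positive
constants that may change from line to line. We use two published results on
cocycles over an irrational rotation.
\begin{itemize}
\item For an analytic $SL(2,\mathbb C)$ cocycle $M(e^{s+i\varphi})$, the
one-sided derivatives of the Lyapunov exponent with respect to $s$ are
integers \cite{Avila}.
\item If a continuous cocycle has exponent $\lambda$, then for each $\delta>0$
its $n$-step products have norm at most $Ce^{(\lambda+\delta)n}$, uniformly in
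the phase \cite{Furman}. In $SL(2,\mathbb C)$ their inverses have the same
norm. We call this the uniform bound.
\end{itemize}

\subsubsection{The exponent}

The vectors $U_m=(\psi_{\kappa m+1},\psi_{\kappa m})^T$ obey
$U_m=T(v_m)U_{m-1}$, where
\begin{equation}
T(v)=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix}
\begin{pmatrix}E&-1\\1&0\end{pmatrix}^{\kappa-1}.
\end{equation}
By definition, $\kappa\Gamma$ is the phase-averaged exponent of this cocycle.
The matrix $T(v)$ is affine in $v$ and has trace $t-av$. With
$T_\pm=T(\pm iV)$ it follows that
\begin{equation}\label{pencil}
(1+w_m)T(v_m)=T_++w_mT_-,\qquad \tr T_\pm=P_\pm,\qquad\det T_\pm=1 .
\end{equation}
Let $\lambda(s)$ be the exponent of $T_++e^{s+i\varphi}T_-$. The logarithm of
the norm of an $n$-step product is subharmonic in $e^{s+i\varphi}$. Hence
$\lambda$ is convex, and the submean inequality at $0$ and at $\infty$ gives
$\lambda(s)\ge\max\{\gamma_+,\gamma_-+s\}$. Also, $\lambda$ is the infimum of
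the $n$-step averages. Therefore $\lambda(s)\to\gamma_+$ as $s\to-\infty$, and
$\lambda(s)-s\to\gamma_-$ as $s\to\infty$. All slopes of $\lambda$ thus lie in
$[0,1]$.

For $s\ne0$, division by $1+e^{s+i\varphi}$ gives an analytic
$SL(2,\mathbb C)$ cocycle with exponent $\lambda(s)-\max\{s,0\}$. The slopes
are therefore $0$ or $1$, and so $\lambda(s)=\max\{\gamma_+,\gamma_-+s\}$.
Setting $s=-2\epsilon$ proves Eq.~(\ref{LE}). A maximum of two asymptotic
branches arises in the same way for a different potential in Ref.~\cite{Shao}.

\subsubsection{The spectrum}

Suppose first that $\Gamma(E)=0$, that is, $E\in\Sx\cup\mathcal M$. If $H-E$
were invertible, it would remain so after conjugation by $e^{\delta|n|}$ for
small $\delta$ (the Combes--Thomas argument). Then $(H-E)^{-1}\delta_0$ would
decay exponentially. On at least one half-line it is a nonzero solution of the
eigenvalue equation, which contradicts the uniform bound. So $E\in\sigma(H)$.
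This case includes all zeros of $a$.

For $a\ne0$, the blocks of $H-E$ on the free segments have determinant $\pm a$
and are invertible. So is $1+W$. Taking the Schur complement shows that $H-E$
is invertible if and only if $A+WB$ is.

Let $f$ be multiplication by a continuous function of $k$. The operator $W/w$
shifts $k$ by $2\pi\omega$. Hence $W^{\pm1}f$ and $fW^{\pm1}$ have spectral
radius
\begin{equation}
\exp\Big(\mp2\epsilon+\int_0^{2\pi}\ln|f|\,\frac{dk}{2\pi}\Big).
\end{equation}
Indeed, the norm of the $n$th power is the supremum of a product along an
orbit. Averaging its logarithm gives the lower bound. Uniform equidistribution
applied to $\ln(|f|+\delta)$, with $\delta\to0$, gives the upper bound.
Conjugation by $e^{ik}$ multiplies these operators by $Q^{\pm1}$, so their
spectra are invariant under all rotations.

If $\gamma_+>0$ and $F<2\epsilon$, then $A$ is invertible and $WBA^{-1}$ has
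spectral radius $e^{F-2\epsilon}<1$. So $E\notin\sigma(H)$. If
$F\ge2\epsilon$, then $B$ is invertible and
\begin{equation}
A+WB=(1+AB^{-1}W^{-1})\,WB .
\end{equation}
The operator $AB^{-1}W^{-1}$ has spectral radius $e^{2\epsilon-F}$. For
$F>2\epsilon$ we get $E\notin\sigma(H)$. For $F=2\epsilon$ its spectrum
contains $-1$, so $E\in\sigma(H)$. This covers all cases.

\subsubsection{Geometry of the spectrum}

Each point of $\Sigma_+$ is an eigenvalue of a Bloch matrix, which is Hermitian
plus $iV$ times a projection. Thus $\Sigma_+\subset\{\im E\ge0\}$. Since
$\gamma_-(E)=\gamma_+(\bar E)$, the function $\gamma_-$ is positive and
harmonic in the open upper half-plane $\mathbb C_+$. So $F$ is superharmonic
there, and it vanishes on $\mathbb R$ and at infinity. Consequently
\begin{equation}\label{Fpos}
F\ge0\ \text{ for }\im E\ge0,\qquad F(\bar E)=-F(E),\qquad
\Sl\subset\mathbb C_+ .
\end{equation}

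The set $\Omega=\mathbb C\setminus\Sigma_+$ is dense. It is connected, because
the maximum principle for $\gamma_+$ excludes bounded components. Every
component of $\Omega\cap\mathbb C_+$ therefore reaches $\mathbb R$ or infinity.
The harmonic function $F$ cannot equal a positive constant on such a component.
Hence $z_-/z_+$ is analytic and nonconstant near each point of $\Sl$, and
$\sigma(H)$ has zero area.

If $\Sl$ has a point, the strict maximum principle on its component gives
$2\epsilon<2\epsilon_c$. Conversely, if $\epsilon<\epsilon_c$, then $F$ takes
values above and below $2\epsilon$ on the connected set $\Omega$. So
$\Sl\ne\emptyset$.

Equation~(\ref{ME}) follows from Eq.~(\ref{gam}). In the variables $\re E$ and
$\im E$, the points of $\mathcal M$ are common zeros of $\im P_+$ and of the
polynomial $\Phi$ in Eq.~(\ref{ell}). Their degrees are $\kappa$ and $2\kappa$.
The leading form $\im E^\kappa$ of the first is a product of real linear forms,
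while the leading form of $\Phi$ is positive definite. They have no common
factor, so B\'ezout's theorem gives at most $2\kappa^2$ points.

\section{Eigenstate Analysis}\label{B}

\subsubsection{Small denominators}

\begin{lemma}\label{L1}
Let $b>\beta$. There is a constant $C$ such that, for all $|\zeta|\le1$,
\begin{equation}\label{prod}
C^{-1}e^{-bn}\min_{1\le j\le n}|1-\zeta Q^j|\ \le\
\prod_{j=1}^n|1-\zeta Q^j|\ \le\ Ce^{bn},
\qquad S_n:=\prod_{j=1}^n|1-Q^j|\ge C^{-1}e^{-bn}.
\end{equation}
This holds for $Q=e^{2\pi i\omega}$ and all $n\ge1$, and for every convergent
$Q=e^{2\pi ip/N}$ and $1\le n<N$. In both cases
$|1-Q^l|\ge C^{-1}e^{-b|l|}$ whenever $Q^l\ne1$.
\end{lemma}

\emph{Proof.} For $Q=e^{2\pi i\omega}$ the last claim follows from the
definition of $\beta$. Let $\|\cdot\|$ be the distance to $\mathbb Z$. For a
convergent and $0<l<N$,
\[
\|l\omega\|\le\|lp/N\|+1/N\le2\|lp/N\| .
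\]
Other values of $l$ follow by periodicity and symmetry. Below we use this claim
with an exponent $b'\in(\beta,b)$.

To bound $S_n$ we follow Hardy and Littlewood \cite{HL} and use Euler's
identity
\begin{equation}
\sum_{n\ge0}\frac{x^n}{\prod_{j=1}^n(1-Q^j)}
=\exp\sum_{l\ge1}\frac{x^l}{l(1-Q^l)} .
\end{equation}
Equality of the coefficients of $x^n$ is an identity between rational functions
of $Q$, and it involves only $l\le n$. It therefore holds in both of our cases.
It gives
\[
e^{-bn}S_n^{-1}\le\exp\sum_{l\le n}\frac{e^{-bl}}{l|1-Q^l|}\le C .
\]
Partial fractions in $\zeta$ give
\[
\prod_{j=1}^n|1-\zeta Q^j|^{-1}\le
\sum_{j=1}^n\frac1{|1-\zeta Q^j|\,S_{j-1}S_{n-j}},\qquad S_0=1.
\]
The lower bound in Eq.~(\ref{prod}) follows from the bound on $S_n$ with
exponent $b'$.

For the upper bound, the maximum principle lets us take $|\zeta|=1$. Then
$|1-\zeta Q^j|\le e^{b/2}|1-e^{-b}\zeta Q^j|$, and
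\[
\sum_{j=1}^n\ln|1-e^{-b}\zeta Q^j|\le
\sum_{l\ge1}\frac{e^{-bl}}l\Big|\sum_{j=1}^nQ^{jl}\Big|\le C .
\]
Here the inner sum is at most $2/|1-Q^l|$ if $Q^l\ne1$, and equals $n\le l$
otherwise. $\square$

\subsubsection{The infinite chain: proof of Theorem~\ref{T2}}

(a) Put $g=A\hat u$. Equation~(\ref{first}) becomes
\begin{equation}\label{geq}
g(k+2\pi\omega)=-w\,\frac{B(k)}{A(k)}\,g(k).
\end{equation}
Since $\gamma_->\gamma_+>\beta$, the function $\phi$ is analytic for
$|\im k|<\gamma_+-\beta$. Expanding the logarithms of the factors in
Eq.~(\ref{fac}) gives
\begin{equation}\label{cob}
B(k)/A(k)=(z_-/z_+)\,e^{\phi(k+2\pi\omega)-\phi(k)} .
\end{equation}
So Eq.~(\ref{geq}) says that $ge^{-\phi}$ is an eigenfunction of the irrational
rotation, with eigenvalue $\Lambda=-wz_-/z_+$. The $L^2$ eigenfunctions of the
rotation are the multiples of $e^{-imk}$, with eigenvalues $Q^{-m}$. This
proves Eqs.~(\ref{quant}) and (\ref{eigf}). Density follows because $\Lambda$
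is an open map and the points $Q^{-m}$ are dense in the unit circle.
Analyticity of $\hat u$ bounds the decay rate from below, and the uniform bound
bounds it from above.

(b) Suppose that $E$ is an eigenvalue. Then $\kappa\Gamma=\gamma_+$ by
Theorem~\ref{T1}, and $U_m\to0$ as $|m|\to\infty$.

If $\gamma_+<\beta$, we use Gordon's argument in the sharp form of
Ref.~\cite{AYZ}. Choose $\delta>0$ and $n\to\infty$ with
$|1-Q^n|\le e^{-(\gamma_++2\delta)n}$. Let $M$ be the transfer matrix from $0$
to $n$. By telescoping and the uniform bound, the transfer matrices from $-n$
to $0$ and from $n$ to $2n$ differ from $M$ by $O(ne^{-\delta n})$. The same
holds for their inverses, which are the adjugates. Hence $MU_0$, $M^{-1}U_0$
and $M^2U_0$ tend to zero. The identity $(\tr M)U_0=MU_0+M^{-1}U_0$ gives
$\tr M\to0$. Then $U_0=(\tr M)MU_0-M^2U_0\to0$, a contradiction.

Now let $\gamma_+=0$. A real $E$ is impossible: since $\im v_m>0$, the
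eigenvector would vanish on $\kappa\mathbb Z$ and would be an eigenvector of
the free chain. Thus $\im E>0$, $a\ne0$ and $\gamma_->0$. By Eq.~(\ref{geq})
and ergodicity, $g\ne0$ almost everywhere. Along the denominators $N$ of the
convergents,
\begin{equation}\label{rig}
\ln\left|\frac{g(k+2\pi N\omega)}{g(k)}\right|
=N(\gamma_--2\epsilon)-G_N(k)+o(1),\qquad
G_N(k)=\sum_{j=0}^{N-1}\ln|A(k+2\pi j\omega)| .
\end{equation}
The error is uniform in $k$. Indeed, summation along the orbit multiplies the
$l$th Fourier coefficient of the analytic function $\ln|B|$ by
$(1-Q^{lN})/(1-Q^l)$, which tends to zero. This factor is at most $|l|$ in
modulus, since $|1-Q^N|\le|1-Q^l|$ for $0<|l|<N$.

The left side of Eq.~(\ref{rig}) tends to zero in measure, so $G_N$
concentrates near a constant. On the other hand, write $P_+=2\cos k_0$, so that
$|A(k)|=4|\sin\frac{k-k_0}2\sin\frac{k+k_0}2|$. Then $G_N$ has at most $2N$
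singularities, and every point is within $C/N$ of one. Between the
singularities $G_N''\le-cN^2$. On each such interval, the set where $G_N$ is
within $\delta$ of a given constant has length at most $C\sqrt\delta/N$. The
total length is at most $C\sqrt\delta$, a contradiction for small $\delta$.

(c) Since $A(k)=0$, the series (\ref{bloch}) solves Eq.~(\ref{AB}) term by
term. We have $|A(k+2\pi j\omega)|=|1-Q^j|\,|1-e^{2ik}Q^j|$. The first factors
multiply to $S_n$. By Birkhoff's theorem the second factors multiply to
$e^{o(n)}$ for almost every $k$. The product of the numerators is at most
$e^{n\gamma_-+o(n)}$ by equidistribution. By Lemma~\ref{L1}, the $n$th term is
thus at most $e^{n(\gamma_-+\beta-2\epsilon)+o(n)}$. For almost every $k$ the
series for $k$ and $-k$ have disjoint sets of frequencies, so they are
independent.

\subsubsection{Finite rings: proof of Theorem~\ref{T3}}

(a) Now $Q=e^{2\pi ip/N}$. For a ring,
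$\det(E-H_N)=\tr[T(v_N)\cdots T(v_1)]-2$. We argue as in Chambers' formula
\cite{Chambers}. The trace of $\prod_m(T_++wQ^mT_-)$ is a polynomial in $w$ of
degree at most $N$. By cyclicity it is invariant under $w\to Qw$, so only its
extreme coefficients survive. It equals $\tr T_+^N-(-w)^N\tr T_-^N$. Together
with Eq.~(\ref{pencil}) and $\prod_m(1+w_m)=1-(-w)^N$, this proves
Eq.~(\ref{det}).

We have $|d_\pm|=e^{N\gamma_\pm}|1-z_\pm^{-N}|^2$. On compact sets outside
$\sigma(H)$, one term in the numerator of Eq.~(\ref{det}) dominates
exponentially. Such sets contain no eigenvalues for large $N$, and on them
$L^{-1}\ln|\det(E-H_N)|\to\Gamma$. The eigenvalues stay in a fixed disk and
$\sigma(H)$ has zero area. Every weak limit of their distribution therefore has
logarithmic potential $\Gamma$ almost everywhere, and equals $\nu$. There are
no atoms because $\Gamma$ is continuous. On the open set $\{F<2\epsilon\}$ we
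have $\kappa\Gamma=\gamma_+$. Taking the Laplacian of the integral in
Eq.~(\ref{gam}) gives Eq.~(\ref{frac}).

(b) For $a\ne0$, Eq.~(\ref{first}) holds on the grid $k_n=2\pi np/N$,
$n\in\mathbb Z/N\mathbb Z$, with $p/N$ in place of $\omega$. Every eigenvalue
has $\im E\ge0$, so $\gamma_-\ge\gamma_+$ by Eq.~(\ref{Fpos}).

\emph{Localized states.} Let $\gamma_+\ge\eta$. Then $|a|\ge c$. Define
$\phi_N$ by Eq.~(\ref{eigf}), omitting the multiples of $N$ from the sum. The
omitted harmonics are constant on the grid, so Eq.~(\ref{cob}) holds there up
to a constant factor. Hence $ge^{-\phi_N}$ is a periodic geometric sequence in
$n$. It follows that $\hat u=c_0e^{-imk}R(k)$ on the grid for some $m$ and
$c_0$, where $R=e^{\phi_N}/A$.

By Lemma~\ref{L1} with $b=\eta/4$, we have $|R|\le C$ for
$|\im k|\le\gamma_+-\eta/2$, and $|R|\ge c$ for real $k$. Both bounds are
uniform in $N$ and $E$. The second bound and Parseval's identity give
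$|c_0|\le C$. The first bounds the Fourier coefficients of $R$ by
$Ce^{-(\gamma_+-\eta/2)|l|}$. Summing them over residue classes modulo $N$ and
using Eq.~(\ref{fill}) proves Eq.~(\ref{locb}).

\emph{Extended states.} Let $F\le2\epsilon-\eta$. If $E=E_j$, then $E$ is real
and $\psi$ vanishes on the modulated sites. So $\psi_n\propto\sin nq_j$, and
Eq.~(\ref{extb}) holds. Otherwise $a\ne0$. By Eq.~(\ref{fill}), the cell
vectors $\Psi_m=(\psi_{\kappa m+j})_{j=1}^\kappa$ have Fourier transform
\begin{equation}
\hat\Psi_n=\mathbf e_n\,\hat u(k_n)/a,\qquad
\mathbf e_n=(a_{\kappa-j}+a_jQ^n)_{j=1}^\kappa,\qquad
|a_{\kappa-1}+Q^n|\le|\mathbf e_n|\le C .
\end{equation}
Distinct $N$th roots of unity are at least $4/N$ apart. So each of the three
numbers
\[
|1-z_+^{-1}Q^n|,\qquad|1-\bar z_+^{-1}Q^n|,\qquad|a_{\kappa-1}+Q^n|
\]
is smaller than $2/N$ for at most one $n$. Remove these indices and $n=0$. The
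remaining indices form at most four runs of consecutive values.

In a run that starts at $r$, iterate Eq.~(\ref{first}). Apply Lemma~\ref{L1}
with $b=\eta/8$ to the two factors of $A$ and the two factors of $B$. This
gives
\begin{equation}
|\hat u(k_{r+l})|\le CN^2e^{(F-2\epsilon+4b)l}|\hat u(k_r)|,
\qquad\text{hence}\qquad
|\hat\Psi_{r+l}|\le CN^3e^{-\eta l/2}|\hat\Psi_r| .
\end{equation}
Parseval's identity reads $\sum_n|\hat\Psi_n|^2=N$. For a large constant $K$,
the terms with $l>K\ln L$ contribute at most $C\sqrt N$ to
$\sum_n|\hat\Psi_n|$. There are $O(\ln L)$ other terms, including the removed
ones. By the Cauchy--Schwarz inequality they contribute at most
$C\sqrt{N\ln L}$. Thus
$|\Psi_m|\le N^{-1}\sum_n|\hat\Psi_n|\le C\sqrt{\ln L/N}$, which is
Eq.~(\ref{extb}).

Finally, the continuous function $\max\{\gamma_+,2\epsilon-F\}$ is positive on
$\sigma(H)\setminus\mathcal M$. Compactness and part (a) give the last
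statement of the theorem.

\section{Mobility Edges for Arbitrary Modulation Period}\label{C}

\subsubsection{Uniform robustness: proof of Theorem~\ref{T4}(a)}

Put $E=2\cos q$ with $q=q_j+\xi/\kappa$. For small $\xi$, the equation
$(-1)^jP_+=2\cos k$ is equivalent to
\begin{equation}
(2\cos\xi-2\cos k)\,h(\xi)=\frac{iV\xi}{\sin q_j},\qquad
h(\xi)=\frac{\xi}{\sin\xi}
\Big(\cos\frac\xi\kappa+\cot q_j\sin\frac\xi\kappa\Big).
\end{equation}
Since $|\cot q_j|\le\kappa/\pi$, we have $h=1+O(|\xi|)$ with an absolute
constant. For small $k>0$, set $\xi=k\zeta$ with $|\zeta|\le4$. The equation
becomes
\begin{equation}
\zeta^2+\frac{iV}{k\sin q_j}\,\zeta-1=O(k).
\end{equation}
The right side is analytic, and its bound does not depend on $V$, $j$ or
$\kappa$.

The roots of the quadratic satisfy $|\zeta_1|\le1\le|\zeta_2|$. Take the circle
$|\zeta|=2$ if $|\zeta_2|\ge3$, and $|\zeta|=4$ otherwise. On it the quadratic
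has modulus at least $1$. By Rouch\'e's theorem there is an absolute
$k_0\in(0,1/4)$ such that a solution with $|\xi|\le4k$ exists for all
$0<k<k_0$.

At this solution $(-1)^jP_-=4\cos\xi-2\cos k=2+O(k^2)$. So $\gamma_-\le Ck$ by
Eq.~(\ref{gam}). Different $j$ give different energies, because $|\xi|<1$.
Equation~(\ref{frac}) now yields
$\fx\ge\frac{\kappa-1}{\pi\kappa}\min\{k_0,2\epsilon/C\}$.

\subsubsection{Strong coupling: proof of Theorem~\ref{T4}(b)}

At $E_j$ we have $t=2(-1)^j$, $t'=\kappa a=0$ and
$a'=-(-1)^j\kappa/(2\sin^2q_j)$. Divide the equation $(-1)^jP_+=2-\zeta$ by $V$
and apply the implicit function theorem. It gives a root that is analytic for
$|\zeta|\le5$, with
\begin{equation}\label{root}
E=E_j+\frac{2i\zeta\sin^2q_j}{\kappa V}+O(V^{-2}),\qquad
(-1)^jP_-=(-1)^j(2t-P_+)=2+\zeta+O(V^{-2}).
\end{equation}
For $x\in[-2,2]$ this accounts for $\kappa-1$ roots of $P_+=x$. The roots sum
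to $iV$, so the last one is $iV+O(1)$. There $|P_-|=|2t-x|\to\infty$, so this
root contributes neither to $\Sx$ nor to $\mathcal M$.

On the $j$th band, $\zeta=4\sin^2(k/2)$ runs over $[0,4]$. By Eq.~(\ref{root})
and Cauchy's estimate, $\Phi=(2+\zeta)^2/c_\epsilon^2-4+O(V^{-2})$ in
$C^1[0,4]$. If $\sinh\epsilon<1$, then $\Phi$ has exactly one zero, at
$\zeta=4\sinh^2\epsilon+O(V^{-2})$, and is negative before it. If
$\sinh\epsilon>1$, then $\Phi<0$ on the whole band. Since $\sinh\epsilon_*=1$,
the claims follow from Eqs.~(\ref{root}) and (\ref{frac}).

\subsubsection{Large period: proof of Theorem~\ref{T5}}

Let $V=2\sin q_0$ with $q_0\in[\pi/6,\pi/3]$. All estimates below are uniform
in $q_0$ as $\kappa\to\infty$. Define $y_0$ and $\tau$ by
\begin{equation}
y_0e^{y_0}=2\kappa\tan q_0,\qquad \tau=e^{-y_0}.
\end{equation}
Then $y_0\sim\ln\kappa$, and $\tau$ is of order $\ln\kappa/\kappa$. We first
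show that
\begin{align}
2\epsilon_c&\ge y_0+\ln2-O(\tau)
&&\text{if }\kappa q_0\in\pi/2+\pi\mathbb Z,\label{hi}\\
2\epsilon_c&\le y_0+\ln2-\frac1{3y_0^2}+O(\tau)
&&\text{if }\kappa q_0\in\pi\mathbb Z.\label{lo}
\end{align}

Both $\gamma_\pm$ are invariant under $E\to-\bar E$. It is therefore enough to
consider points $E=2\cos q$ of $\Sigma_+$ with $0\le\re q\le\pi/2$ and
$y:=-\kappa\im q\ge0$. Put $X=e^{i\kappa q}$, so that $|X|=e^y$, and let
$x=P_+\in[-2,2]$. From $P_-=2X+2/X-x$ we get
\begin{equation}\label{gy}
\gamma_-=y+\ln2+O(e^{-y}).
\end{equation}
Points with $y<y_0-1$ thus have $\gamma_-\le y_0+\ln2-1/2$ for large $\kappa$,
and they obey the bound in Eq.~(\ref{lo}).

Let $y\ge y_0-1$. The equation $P_+=x$ can be written exactly as
\begin{equation}\label{exact}
X\Big(1-\frac{\sin q_0}{\sin q}\Big)=\frac{x-2X^{-1}}{1-X^{-2}} .
\end{equation}
The right side is $x+O(\tau)$. Hence $\sin q=\sin q_0+O(\tau)$, and so
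$q=q_0+O(\tau)$. The bracket then equals $(q-q_0)\cot q_0\,[1+O(\tau)]$. With
$\mu=i\kappa(q-q_0)=y+is$, Eq.~(\ref{exact}) becomes
\begin{equation}\label{lam}
\frac{\mu e^\mu}{y_0e^{y_0}}=\frac{ix}2\,e^{-i\kappa q_0}+O(\tau).
\end{equation}
The same expansion holds throughout the disk $|\mu-y_0|\le1$, with an analytic
error term, because $q-q_0=O(\tau)$ there.

If $\kappa q_0\in\pi/2+\pi\mathbb Z$, choose $x=\pm2$ so that the main term on
the right of Eq.~(\ref{lam}) is $1$. Rouch\'e's theorem gives a solution
$\mu=y_0+O(\tau)$. With Eq.~(\ref{gy}) this proves Eq.~(\ref{hi}).

If $\kappa q_0\in\pi\mathbb Z$, the main term is purely imaginary, while the
left side has modulus at least $1/3$. Its argument $s+\arctan(s/y)$ is
therefore within $O(\tau)$ of $\pi/2+\pi\mathbb Z$. This forces $|s|\ge1$.
Taking moduli in Eq.~(\ref{lam}) now gives
\[
y+\ln y+\tfrac12\ln(1+y^{-2})\le y_0+\ln y_0+O(\tau).
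\]
Since $\tau=o(y_0^{-2})$, it follows that $y\le y_0-1/(3y_0^2)$ for large
$\kappa$. This proves Eq.~(\ref{lo}).

Let $Y$ be the value of $y_0$ at $q_0=\pi/4$, and restrict $q_0$ to the window
$|q_0-\pi/4|\le1/(36Y^2)$. Since $|dy_0/dq_0|\le1/(\sin q_0\cos q_0)\le3$, we
have $|y_0-Y|\le1/(12Y^2)$ there. Choose any $\epsilon$ with
\begin{equation}
-\frac1{5Y^2}<2\epsilon-Y-\ln2<-\frac1{10Y^2}.
\end{equation}
In case (\ref{hi}) we have $2\epsilon_c-Y-\ln2\ge-[1/12+o(1)]/Y^2$, so
$\epsilon<\epsilon_c$. In case (\ref{lo}) we have
$2\epsilon_c-Y-\ln2\le-[1/4-o(1)]/Y^2$, so $\epsilon>\epsilon_c$. The two cases
alternate with spacing $\pi/(2\kappa)$ in $q_0$. The window contains
$[1+o(1)]\kappa/(9\pi Y^2)$ such points, and $Y\sim\ln\kappa$. This proves the
theorem.

\end{document}
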